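\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Info}{\operatorname{Info}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Loc}{\mathscr{L}}
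\newcommand{\Dir}{\mathscr{E}}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\psdge}{\succcurlyeq}

\begin{document}

\title[From Scalar to Matrix Entropy Inequalities]
{From Scalar to Matrix Entropy Inequalities \\ for Exchangeable and Sign-Symmetric Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar entropy inequality, such as approximate subadditivity or a logarithmic Sobolev inequality, is shown to imply its matrix counterpart, with the loss of a universal constant, whenever the law of the random matrix is invariant under sign changes. The same holds under invariance by permutations when the row sums are constant. No independence or curvature is assumed. As a consequence, a scalar log-Sobolev inequality yields subgaussian norm concentration for every Lipschitz random matrix whose Gram matrix is exchangeable or sign symmetric. For orthogonally invariant matrices, and for exchangeable matrices with polynomially small weak variance, the dimensional factor disappears altogether.
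\end{abstract}

\maketitle

\section{Introduction}

The entropy method derives concentration from an inequality that compares the entropy of a function with its local fluctuations. Chen \& Tropp~\cite{CT14} brought this method to random matrices. They proved that matrix entropy is subadditive over independent variables, and they deduced subgaussian tail bounds for random matrices whose law is invariant under signed permutations.

Much of the value of the scalar method lies beyond independence. Entropy inequalities are known for many spin systems, interacting particles and nonconvex Gibbs measures, and they often rest on long, model-specific proofs. One would like to apply these results to matrices without reopening the proofs. For the variance this is possible, because a scalar Poincar\'e inequality implies the matrix one~\cite{GKS21,HT21a}. That route gives exponential tails, however, and hence a factor $\log d$ in the norm of a $d\times d$ matrix where one expects $\sqrt{\log d}$. The lack of a matrix log-Sobolev inequality is singled out as the obstacle in~\cite{ABY20,HT21b}.

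This paper shows that a scalar entropy inequality already contains the matrix inequality, provided that the random matrix has one half of the symmetry used by Chen \& Tropp: either the signs or the permutations. Permutation invariance is present in any model whose indices are arbitrary labels, such as the vertices of a random graph or the points of an exchangeable sample. The proof tests the scalar inequality on the density of a Gaussian vector whose covariance is built from the random matrix. The same test functions also give norm bounds with no dimensional factor.

We do not settle the corresponding question for random matrices with no symmetry. Section~\ref{sec:limits} explains where the argument stops.

\subsection{Notation and Background}

Matrices have complex entries, $\norm{\cdot}$ is the spectral norm, $|\cdot|$ is the Euclidean norm, and $\psdle$ is the semidefinite order. The trace is $\tr$, the normalized trace is $\ntr$, and $\diag B$ is the diagonal part of $B$. Scalar functions act on Hermitian matrices through the spectrum. We put
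$$
u := d^{-1/2}(1,\dots,1)^{\mathsf T} \in \C^d \quad\text{and}\quad Q := \Id - uu^*.
$$
The letter $C$ stands for a universal constant whose value may change.

A random matrix is a function of a point $X$ drawn from a probability space $(\Omega,\mu)$. The \emph{matrix entropy} of a positive-definite random matrix is
$$
H(Z) := \E \tr (Z\log Z) - \tr\big[(\E Z)\log(\E Z)\big],
$$
and $H(Z\mid\mathscr F)$ is the same expression with conditional expectations. Up to normalization, this is the functional of~\cite{CT14} for $\varphi(t)=t\log t$. For $1\times1$ matrices it is the classical entropy.

We consider two kinds of squared derivative for Hermitian-valued functions.
\begin{itemize}
\item \emph{Gradient setting.} The measure $\mu$ has a density on $\R^n$ or on a Riemannian manifold, and $\Gamma(Y,Y') := \sum_j (\partial_j Y)(\partial_j Y')$ in an orthonormal frame.
\item \emph{Jump setting.} There is a kernel $q(x,\mathrm dy)$ of bounded total mass for which $\mu(\mathrm dx)\,q(x,\mathrm dy)$ is symmetric, and
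$$
\Gamma(Y,Y')(x) := \frac12\int (Y(x)-Y(y))(Y'(x)-Y'(y))\,q(x,\mathrm dy).
$$
\end{itemize}
In both settings, $\Gamma(Y):=\Gamma(Y,Y)$ and $\Dir(Y,Y') := \E\tr\Gamma(Y,Y')$. A function $Y$ is \emph{admissible} when $\Gamma(Y)$ is essentially bounded and, in the gradient setting, $Y$ is locally Lipschitz. When no $\Gamma$ is in play, admissible means measurable. A function $Z$ is \emph{regular} when it is admissible and $\varepsilon\Id\psdle Z\psdle\varepsilon^{-1}\Id$ for some $\varepsilon>0$.

\subsection{Transfer of Entropy Inequalities}

The main result treats the standard entropy inequalities simultaneously.

\subsubsection{Local Functionals}

The following objects appear on the right-hand sides of these inequalities.

\begin{defn}[Local Functional]\label{def:local}
A \emph{local functional} is a map $\Loc$, defined on regular functions of every matrix size, of one of the forms
$$
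\Loc(Z) = \sum\nolimits_{j=1}^N c_j \E H(Z\mid\mathscr F_j)
\qquad\text{or}\qquad
\Loc(Z) = A\cdot\Dir(Z,\log Z).
$$
Here the $\mathscr F_j$ are arbitrary sigma algebras, $c_j\ge0$, and $A>0$.
\end{defn}

With the first form, the inequality $H(f)\le\Loc(f)$ includes approximate subadditivity, block factorization and strong data processing. With the second form it reads
\begin{equation}\label{eq:lsi}
H(f)\le A\cdot\Dir(f,\log f)\quad\text{for every regular scalar function $f$.}
\end{equation}
This is the log-Sobolev inequality in the gradient setting and the modified log-Sobolev inequality in the jump setting.

\subsubsection{Two Symmetry Classes}

Our hypothesis concerns only the distribution of the matrix. No group needs to act on $\Omega$, and the local functional need not have any symmetry.

\begin{defn}[Symmetry]
A random Hermitian matrix $Y$ is \emph{sign symmetric} if $SYS$ has the same law as $Y$ for each diagonal matrix $S$ with entries $\pm1$. It is \emph{exchangeable} if $\Pi^*Y\Pi$ has the same law as $Y$ for each permutation matrix $\Pi$. It has \emph{constant row sums} if $u$ is always an eigenvector; the eigenvalue may be random.
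\end{defn}

\subsubsection{The Transfer Theorem}

\begin{thm}[Transfer of Entropy Inequalities]\label{thm:transfer}
Let $\Loc$ be a local functional, and assume that $H(f)\le\Loc(f)$ for every regular scalar function $f$. Let $Z$ be a regular $d\times d$ random matrix.
\begin{enumerate}
\item If $Z$ is sign symmetric, then $H(Z)\le 49\,\Loc(Z)$.
\item If $Z$ is exchangeable with constant row sums and $d\ge4$, then $H(Z)\le C\,\Loc(Z)$.
\end{enumerate}
\end{thm}

Thus, within these classes, matrix entropy is approximately subadditive for every distribution for which scalar entropy is, and each scalar log-Sobolev inequality is a matrix log-Sobolev inequality. The loss does not depend on $d$, on the space, or on the functional. Sections~\ref{sec:gauss} and~\ref{sec:transfer} contain the proof.

\subsection{Some Matrix Concentration Inequalities}

The condition on row sums is not needed for the applications.

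\subsubsection{Subgaussian Tails}

A $d\times m$ matrix function $F$ has the Hermitian dilation $\mathscr D(F) := \left[\begin{smallmatrix}0&F\\F^*&0\end{smallmatrix}\right]$. We say that $F$ has \emph{variance proxy} $v$ when $\mathscr D(F)$ is admissible and $\Gamma(\mathscr D(F))\psdle v\Id$ almost surely. In the gradient setting, this means
$$
\sum\nolimits_j(\partial_jF)(\partial_jF)^*\psdle v\Id \quad\text{and}\quad \sum\nolimits_j(\partial_jF)^*(\partial_jF)\psdle v\Id .
$$
For Hermitian $F$, it means $\Gamma(F)\psdle v\Id$.

\begin{thm}[Subgaussian Concentration]\label{thm:tail}
Assume the scalar inequality~\eqref{eq:lsi}. Let $F$ be an integrable $d\times m$ random matrix with mean zero and variance proxy $v$. If $FF^*$ is exchangeable or sign symmetric, then
$$
\Prob{\norm F\ge t}\le 2d\cdot \e^{-t^2/(CAv)}\quad\text{for all $t\ge0$.}
$$
In particular, $\E\norm F\le C\sqrt{Av\log(2d)}$.
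\end{thm}

The hypothesis holds for $F=Y-\E Y$ when $Y$ is an exchangeable or sign-symmetric Hermitian matrix. It also holds for a centered rectangular matrix with exchangeable rows, with no condition on the columns. A diagonal matrix of independent Gaussians shows that the factor $\sqrt{\log d}$ is needed. A diagonal matrix of independent Laplace variables shows that a Poincar\'e inequality cannot replace~\eqref{eq:lsi}. Proposition~\ref{prop:mgf} gives a version with a random variance proxy.

As a special case, we extend the bounded difference inequality of~\cite{CT14} to dependent variables.

\begin{cor}[Bounded Differences]\label{cor:bdd}
Suppose that $X=(X_1,\dots,X_n)$ takes values in a product of Polish spaces and that $H(f)\le A\sum_i\E H(f\mid X_{-i})$ for every regular scalar function $f$. Let $Y=Y(X)$ be a bounded $d\times d$ Hermitian matrix that is exchangeable or sign symmetric. Form $Y_i'$ by redrawing $X_i$ from its conditional law given the other coordinates $X_{-i}$, and set
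$$
V:=\operatorname{ess\,sup}\Big\Vert\sum\nolimits_i\E\big[(Y-Y_i')^2\mid X\big]\Big\Vert .
$$
Then $\Prob{\norm{Y-\E Y}\ge t}\le 2d\cdot\e^{-t^2/(CAV)}$ for all $t\ge0$.
\end{cor}

Both results are proved in Section~\ref{sec:tail}.

\subsubsection{Bounds without a Dimensional Factor}

In the gradient setting, the method detects noncommutativity and improves on the $\sqrt{\log d}$ rate. We say that $Y$ has \emph{weak variance proxy} $v_*$ if, almost surely,
$$
\sum\nolimits_j|\ip{a}{(\partial_jY)b}|^2\le v_*\quad\text{for all unit vectors $a,b$.}
$$
A variance proxy is always a weak variance proxy.

\begin{thm}[Removing the Dimension]\label{thm:free}
Assume~\eqref{eq:lsi} in the gradient setting. Let $Y$ be an integrable $d\times d$ Hermitian random matrix with variance proxy $v$.
\begin{enumerate}
\item If the law of $Y$ is invariant under conjugation by real orthogonal matrices, then
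$$
\E\norm{Y-\E Y}\le C\sqrt{Av}.
$$
\item Suppose that $Y$ is exchangeable, or that $Y$ is sign symmetric and its law is invariant under a transitive group of permutations. If $v_*\in(0,v]$ is a weak variance proxy, then
$$
\E\norm{Y-\E Y}\le C\sqrt{Av}\left(1+\frac{\log d}{\log(2v/v_*)}\right).
$$
\end{enumerate}
\end{thm}

The second bound is at most $C\delta^{-1}\sqrt{Av}$ as soon as $v_*\le d^{-\delta}v$ with $\delta\in(0,1]$. A covering argument gives only $C\sqrt{Av_*d}$, so it reaches this conclusion only at $\delta=1$. See Section~\ref{sec:free} for the proof.

\subsection{Earlier Work}\label{sec:earlier}

For independent variables, subgaussian bounds with no symmetry assumption follow from the matrix Efron--Stein inequalities of Paulin, Mackey \& Tropp~\cite{PMT16}. Aoun, Banna \& Youssef~\cite{ABY20} derived exponential tails from a matrix Poincar\'e inequality, which follows from the scalar one~\cite{GKS21,HT21a}. Huang \& Tropp~\cite{HT21b} obtained subgaussian tails under the Bakry--\'Emery condition, which is stronger than~\eqref{eq:lsi}. For matrices that depend \emph{linearly} on a subgaussian vector, the majorizing measure theorem gives a comparison with the Gaussian case; see~\cite{vH25}.

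Matrix log-Sobolev inequalities that hold uniformly in the dimension are called \emph{complete}. They were studied by Gao, Junge \& LaRacuente~\cite{GJL20}, who also derived concentration from them. They are known under curvature conditions~\cite{LJL20}, and for finite chains with a constant that depends on the state space~\cite{GR22}. Recently, Ercan~\cite{Erc26} proved sharp versions for Lorentzian distributions, together with a Laplace transform bound that allows arbitrary Hermitian offsets. These results need no symmetry of the matrix, but their dimension-free constants come from special structure in the measure. Theorem~\ref{thm:transfer} takes the scalar inequality as its only information about the measure.

For Gaussian matrices, bounds without a logarithmic factor are developed in~\cite{BvH16,BB21,BBvH23}. Theorem~\ref{thm:free}(2) resembles the bound of Bandeira \& Boedihardjo~\cite{BB21}. It is less precise than~\cite{BvH16} on matrices with independent Gaussian entries, but it applies to nonlinear functions of dependent variables.

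Several tools are borrowed. The representation of matrix entropy as an integral of log-determinants appears in the work of Virosztek~\cite{Vir21} and Sra~\cite{Sra21} on the quantum Jensen--Shannon divergence. Reading a log-determinant as a Gaussian entropy is classical~\cite{CoTh88}. Lemma~\ref{lem:half} uses a comparison of Hessians in the manner of~\cite{GR22}. The argument in Section~\ref{sec:herbst} combines a doubling scheme in the spirit of Aida \& Stroock~\cite{AS94}, the decoupling step of Bobkov \& G\"otze~\cite{BG99}, and offsets as in~\cite{Erc26}. The new step is to use Gaussian densities as scalar test functions and to bound their total entropy from below by symmetry (Lemma~\ref{lem:sign}).

\subsection{What Remains Open}\label{sec:limits}

Our test functions have total entropy equal to the mutual information between $X$ and a $d$-dimensional Gaussian vector. This quantity cannot exceed the information that $X$ carries. Symmetry guarantees a fresh bit for each coordinate, or for each pair of coordinates. Nothing similar is available for a matrix whose dimension is exponential in the number of underlying variables, such as a random many-body Hamiltonian. We do not know whether Theorems~\ref{thm:transfer} and~\ref{thm:tail} hold with universal constants in that generality. Some hypothesis is certainly needed in Theorem~\ref{thm:free}(1), as the diagonal Gaussian example shows.

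\subsection{Roadmap}

Section~\ref{sec:prelim} collects facts about relative entropy and squared derivatives. Section~\ref{sec:gauss} introduces the Gaussian test functions, and Section~\ref{sec:transfer} uses them to prove Theorem~\ref{thm:transfer}. The concentration results follow in Sections~\ref{sec:tail} and~\ref{sec:free}.

\section{Relative Entropy and Squared Derivatives}\label{sec:prelim}

We use standard trace inequalities freely, including convexity of $B\mapsto\tr\psi(B)$ for convex $\psi$, the Gibbs variational principle, and the Golden--Thompson inequality. All of them appear in~\cite{Car10}.

\subsection{Relative Entropy}

For positive-definite $B,B'$ and Hermitian $K$, define
\begin{align*}
D(B\,\Vert\,B') &:= \tr\big[B(\log B-\log B')-B+B'\big],\\
\norm K_B^2 &:= \int_0^\infty\tr\big[K(B+s\Id)^{-1}K(B+s\Id)^{-1}\big]\dd s .
\end{align*}
The second expression is the Hessian of $B\mapsto\tr B\log B$. Both $(B,B')\mapsto D(B\Vert B')$ and $(B,K)\mapsto\norm K_B^2$ are nonnegative, homogeneous of degree one, and jointly convex~\cite{Lie73,Lin74}. The integral formula also shows that
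\begin{equation}\label{eq:mono}
B\psdge cB'\text{ with }c>0\quad\Longrightarrow\quad c\norm K_B^2\le\norm K_{B'}^2 .
\end{equation}

\begin{lemma}[Moving Halfway]\label{lem:half}
For positive-definite $B,B'$, we have $D(B\Vert B')\le16\,D\big(\tfrac12(B+B')\,\Vert\,B'\big)$.
\end{lemma}

\begin{proof}
Let $K=B-B'$ and $B_t=B'+tK$. Taylor's formula gives $D(B_t\Vert B')=\int_0^t(t-r)\norm K_{B_r}^2\dd r$. Comparing the coefficients of $B$ and $B'$, we see that $B_r\psdge(1-r)B_{r/4}$ for $r\in[0,1]$. By~\eqref{eq:mono},
$$
D(B\Vert B')\le\int_0^1\norm K_{B_{r/4}}^2\dd r=4\int_0^{1/4}\norm K^2_{B_r}\dd r\le16\int_0^{1/2}\big(\tfrac12-r\big)\norm K^2_{B_r}\dd r. \qedhere
$$
\end{proof}

\subsection{Properties of Local Functionals}

\begin{lemma}\label{lem:local}
A local functional is nonnegative, convex, homogeneous of degree one, invariant under fixed unitary conjugations, and additive over direct sums. For each regular $Z$ and each fixed isometry $V$,
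$$
\sum\nolimits_i\Loc(Z_{ii})=\Loc(\diag Z)\le\Loc(Z)\quad\text{and}\quad\Loc(V^*ZV)\le\Loc(Z).
$$
\end{lemma}

\begin{proof}
We have $\E H(Z\mid\mathscr F)=\E D(Z\,\Vert\,\E[Z\mid\mathscr F])$. The form $\Dir(Z,\log Z)$ equals $\E\sum_j\norm{\partial_jZ}_Z^2$ in the gradient setting and $\iint D(Z(x)\Vert Z(y))\,q(x,\mathrm dy)\mu(\mathrm dx)$ in the jump setting. The first sentence follows. Deleting the off-diagonal blocks of a matrix is an average of unitary conjugations, so it does not increase $\Loc$. This gives the two inequalities.
\end{proof}

\subsection{Calculus for the Squared Derivative}

Apply~\eqref{eq:lsi} to $1+\varepsilon f$ and let $\varepsilon\to0$ to obtain $\Var f\le2A\E\Gamma(f)$ for bounded admissible $f$. Truncation extends this to integrable admissible $f$. Using it for the real and imaginary parts of the coordinates of $Ya$, where $a$ is a fixed vector, we find
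\begin{equation}\label{eq:poincare}
\E(Y-\E Y)^2\psdle2A\E\Gamma(Y).
\end{equation}
Next, $(V^*KV)^2\psdle V^*K^2V$ when $\norm V\le1$, so
\begin{equation}\label{eq:compress}
\Gamma(V^*YV)\psdle V^*\Gamma(Y)V\quad\text{for each fixed contraction $V$.}
\end{equation}
The mean value trace inequality $\tr[(B-B')(\e^B-\e^{B'})]\le\frac12\tr[(B-B')^2(\e^B+\e^{B'})]$ from~\cite[Lem.~3.4]{MJC14}, or its infinitesimal version, yields
\begin{equation}\label{eq:mvt}
\Dir(\e^Y,Y)\le\E\tr\big[\e^Y\Gamma(Y)\big]\quad\text{for bounded admissible $Y$.}
\end{equation}

\begin{lemma}[Chain Rule]\label{lem:chain}
Let $Y$ be admissible with $\Gamma(Y)\psdle v\Id$, and let $\phi(\lambda)=\lambda^2/(t^2+\lambda^2)$ with $t>0$. Then $\Gamma(\phi(Y))\psdle(v/t^2)\Id$.
\end{lemma}

\begin{proof}
Consider the jump setting, and fix a point $x$ and a unit vector $a$. By Duhamel's formula,
$$
\big|(\e^{\iu sY(y)}-\e^{\iu sY(x)})a\big|\le|s|\int_0^1\big|(Y(y)-Y(x))\,\e^{\iu rsY(x)}a\big|\dd r .
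$$
The unit vector $\e^{\iu rsY(x)}a$ does not depend on $y$. Hence the left-hand side has norm at most $|s|\sqrt v$ in $L_2(\frac12q(x,\mathrm dy))$. Now use Minkowski's inequality together with
$$
1-\phi(\lambda)=\int_\R\tfrac t2\e^{-t|s|}\e^{\iu s\lambda}\dd s\quad\text{and}\quad\int_\R\tfrac t2\e^{-t|s|}|s|\dd s=\frac1t .
$$
The gradient setting is the same, with partial derivatives in place of differences.
\end{proof}

\section{Gaussian Test Functions}\label{sec:gauss}

This section attaches a family of scalar functions to a random matrix. We bound their total local functional from above and their total entropy from below.

For a positive-definite $d\times d$ matrix $\Sigma$, the centered complex Gaussian density is
$$
\gamma_\Sigma(z):=\frac{\exp(-z^*\Sigma^{-1}z)}{\pi^d\det\Sigma}\quad\text{for $z\in\C^d$.}
$$
If $\Sigma$ is a regular random matrix, then $\gamma_\Sigma(z)$ is a regular scalar function on $\Omega$ for each fixed $z$. Define
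$$
\Info(\Sigma):=\int_{\C^d}H\big(\gamma_\Sigma(z)\big)\dd z .
$$
Let $\xi$ be a random vector whose conditional density given $X$ is $\gamma_{\Sigma(X)}$. Then $\Info(\Sigma)$ is the mutual information between $\xi$ and $X$.

\subsection{The Upper Bound}

Shifted log-determinants integrate to the entropy. Indeed, as $R\to\infty$,
\begin{equation}\label{eq:logdet}
\int_0^R\log\det(B+s\Id)\dd s=-\tr B\log B+(1+\log R)\tr B+d\,(R\log R-R)+O(1/R),
\end{equation}
uniformly over bounded sets of positive-definite matrices $B$.

\begin{lemma}[Gaussian Domination]\label{lem:dom}
For each local functional and each regular $W$,
$$
\int_0^\infty\!\!\int_{\C^d}\Loc\big(\gamma_{W+s\Id}(z)\big)\dd z\dd s\le\Loc(W).
$$
\end{lemma}

\begin{proof}
Write $\Sigma=W+s\Id$. The integral $\int\E H(\gamma_\Sigma(z)\mid\mathscr F)\dd z$ is the differential entropy of $\xi$ given $\mathscr F$ minus the differential entropy of $\xi$ given $X$. Given $\mathscr F$, the vector $\xi$ has covariance $\E[\Sigma\mid\mathscr F]$. A Gaussian law maximizes entropy for a given covariance, so
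$$
\int\E H(\gamma_\Sigma(z)\mid\mathscr F)\dd z\le\E\big[\log\det\E[\Sigma\mid\mathscr F]-\log\det\Sigma\big].
$$
By~\eqref{eq:logdet}, the right-hand side integrates over $s$ to $\E H(W\mid\mathscr F)$.

For the second kind of functional, the Fisher information and the symmetrized Kullback--Leibler divergence of Gaussian laws are
\begin{align}
\int\frac{(\partial_j\gamma_\Sigma)^2}{\gamma_\Sigma}\dd z&=\tr\big[(\Sigma^{-1}\partial_j\Sigma)^2\big],\label{eq:fisher}\\
\int(\gamma_\Sigma-\gamma_{\Sigma'})\log\frac{\gamma_\Sigma}{\gamma_{\Sigma'}}\dd z&=\tr\big[(\Sigma-\Sigma')((\Sigma')^{-1}-\Sigma^{-1})\big].\notag
\end{align}
Take $\Sigma'=W'+s\Id$ and integrate over $s$. The right-hand sides become $\norm{\partial_jW}_W^2$ and $\tr[(W-W')(\log W-\log W')]$. All integrands are nonnegative, so Tonelli's theorem gives the claim, with equality.
\end{proof}

\subsection{The Lower Bound}

An observer who knows $X$ can predict a coordinate of $\xi$ from the earlier coordinates. Under sign symmetry, an observer who does not know $X$ cannot predict even its sign. The next lemma measures the difference.

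Let $\tau_i$ denote the conditional variance of $\xi_i$ given $X$ and $\xi_{<i}:=(\xi_1,\dots,\xi_{i-1})$. These numbers are Schur complements:
\begin{equation}\label{eq:schur}
\tau_i=\min\big\{y^*\Sigma y: y_i=1,\ y_k=0\text{ for }k>i\big\}\le\Sigma_{ii}
\quad\text{and}\quad\prod\nolimits_i\tau_i=\det\Sigma .
\end{equation}

\begin{lemma}[Information in the Signs]\label{lem:sign}
If $\Sigma$ is regular and sign symmetric, then
$$
\Info(\Sigma)\ge\frac12\E\sum\nolimits_{i=1}^d\Big(1-\frac{\tau_i}{\Sigma_{ii}}\Big).
$$
\end{lemma}

\begin{proof}
Let $p_i$ be the conditional density of $\xi_i$ given $(X,\xi_{<i})$, and let $\bar p_i$ be its conditional density given $\xi_{<i}$ alone. The chain rule for mutual information states that
$$
\Info(\Sigma)=\sum\nolimits_i\E\operatorname{KL}(p_i\Vert\bar p_i).
$$
The density $\E\gamma_\Sigma(z)$ of $\xi$ is unchanged when one coordinate of $z$ changes sign. Therefore $\bar p_i$ is an even function. Write $\check p_i(w)=p_i(-w)$. In $L_2(\C)$, the functions $\sqrt{p_i}$ and $\sqrt{\check p_i}$ are equally far from $\sqrt{\bar p_i}$. The Kullback--Leibler divergence dominates the squared Hellinger distance, so the triangle inequality gives
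$$
\operatorname{KL}(p_i\Vert\bar p_i)\ge\big\Vert\sqrt{p_i}-\sqrt{\bar p_i}\big\Vert_2^2\ge\frac14\big\Vert\sqrt{p_i}-\sqrt{\check p_i}\big\Vert_2^2 .
$$
Now $p_i$ is a complex Gaussian density with some mean $m_i$ and with variance $\tau_i$. Thus the right-hand side equals $\frac12(1-\e^{-|m_i|^2/\tau_i})$. Given $X$, the mean $m_i$ is a centered complex Gaussian variable with variance $\Sigma_{ii}-\tau_i$. It follows that $\E[\e^{-|m_i|^2/\tau_i}\mid X]=\tau_i/\Sigma_{ii}$.
\end{proof}

\section{Transfer of Entropy Inequalities}\label{sec:transfer}

We now prove Theorem~\ref{thm:transfer}. The sign-symmetric case comes first, and the exchangeable case is reduced to it.

\subsection{Proof of Theorem~\ref{thm:transfer}(1)}

Let $\Delta:=\diag Z$. Sign symmetry forces $\E Z=\E\Delta$. Moreover, $\tr Z\log\Delta=\tr\Delta\log\Delta$. Hence the entropy splits as
\begin{equation}\label{eq:split}
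H(Z)=\E D(Z\Vert\Delta)+H(\Delta).
\end{equation}
The diagonal term is scalar. By the hypothesis and Lemma~\ref{lem:local},
\begin{equation}\label{eq:diag}
H(\Delta)=\sum\nolimits_iH(Z_{ii})\le\sum\nolimits_i\Loc(Z_{ii})\le\Loc(Z).
\end{equation}

For the other term, set $W:=\frac12(Z+\Delta)$ and $\Sigma:=W+s\Id$ with $s>0$. This matrix is sign symmetric, its diagonal is $\Delta+s\Id$, and $\Sigma\psdge\frac12\diag\Sigma$. By~\eqref{eq:schur}, each ratio $\tau_i/\Sigma_{ii}$ lies in $[\frac12,1]$. On this interval, $1-r\ge\frac23\log(1/r)$. Lemma~\ref{lem:sign} therefore gives
$$
\E\big[\log\det(\Delta+s\Id)-\log\det(W+s\Id)\big]=\E\sum\nolimits_i\log\frac{\Sigma_{ii}}{\tau_i}\le3\Info(W+s\Id).
$$
Apply the scalar inequality to $\gamma_{W+s\Id}(z)$ for each $z$, and integrate over $z$ and $s$. Since $\tr W=\tr\Delta$, formula~\eqref{eq:logdet} identifies the integral of the left-hand side as $\E[\tr W\log W-\tr\Delta\log\Delta]=\E D(W\Vert\Delta)$. By Lemmas~\ref{lem:dom} and~\ref{lem:local},
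$$
\E D(W\Vert\Delta)\le3\,\Loc(W)\le3\,\Loc(Z).
$$
Lemma~\ref{lem:half} converts this into $\E D(Z\Vert\Delta)\le48\,\Loc(Z)$. Together with~\eqref{eq:split} and~\eqref{eq:diag}, this proves the result. \qed

\subsection{Matchings}\label{sec:match}

Let $r:=\lfloor d/2\rfloor$. A \emph{matching} is a list of $r$ disjoint ordered pairs $(i,j)$ of distinct indices. It determines a $d\times r$ isometry $V$ with columns $(e_i-e_j)/\sqrt2$. Transposing the members of one pair negates the corresponding column and fixes the others. Consequently,
\begin{equation}\label{eq:match}
\text{$Y$ exchangeable}\quad\Longrightarrow\quad\text{$V^*YV$ sign symmetric.}
\end{equation}
These compressions, together with the diagonal, determine a doubly centered matrix in a stable way.

\begin{lemma}[Reconstruction]\label{lem:recon}
Let $d\ge4$. There are real numbers $c_k$ with $\sum_k|c_k|\le20$ and linear maps $M_k$ such that $K=\sum_kc_kM_k(K)$ for every Hermitian $K$ with $Ku=0$. Up to transposition, each $M_k(K)$ has one of the forms
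$$
V(V^*KV)V^*,\qquad V\diag(V^*KV)V^*,\qquad Q(\diag K)Q,\qquad(\ntr K)\,Q,
$$
where $V$ comes from a matching.
\end{lemma}

\begin{proof}
Sum over all quadruples of distinct indices to define
$$
T:=\frac14\sum_{i,j,k,l}(K_{ik}-K_{il}-K_{jk}+K_{jl})\,(e_i-e_j)(e_k-e_l)^* .
$$
Counting ordered pairs of columns, we see that $T$ is $\beta$ times the average over all matchings of $V[V^*KV-\diag(V^*KV)]V^*$, where
$$
\beta=\frac{d(d-1)(d-2)(d-3)}{r(r-1)}\le4d(d-2).
$$
The diagonal of $T$ vanishes. For $a\ne b$, we have $T_{ab}=\sum(K_{ab}-K_{al}-K_{jb}+K_{jl})$, summed over distinct $j,l\notin\{a,b\}$. The rows and columns of $K$ sum to zero, so
$$
T_{ab}=\alpha K_{ab}+K_{ba}+(d-1)(K_{aa}+K_{bb})-\tr K,\qquad\alpha:=d^2-3d+1 .
$$
At $a=b$, the right-hand side would equal $d(d-1)K_{aa}-\tr K$. Subtract this diagonal correction, and multiply by $Q$ on both sides. This removes the terms that depend on only one of $a,b$, and it fixes $T$, $K$ and $K^{\mathsf T}$. We obtain
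$$
\alpha K+K^{\mathsf T}=T+d(d-1)\,Q(\diag K)Q-d\,(\ntr K)\,Q=:M .
$$
Hence $K=(\alpha M-M^{\mathsf T})/(\alpha^2-1)$. The total weight of the coefficients is at most
$$
\frac{2\beta+d^2}{\alpha-1}\le\frac{9d-16}{d-3}\le20. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}(2)}

The matrix $Z$ is the direct sum of the scalar $u^*Zu$ and a block on $u^\perp$. Both $H$ and $\Loc$ are additive, and the hypothesis handles the scalar block. The permutations act irreducibly on $u^\perp$, so the second block has mean $b\Id$ for some $b>0$. Replace the scalar block with the constant $b$, and divide by $b$. We may thus assume that
$$
Z=\Id+K,\qquad Ku=0,\qquad\E K=0 .
$$
Let $\eta(x):=(1+x)\log(1+x)-x$ for $x\ge-1$, and let $\psi(x):=\eta(|x|)$ for $x\in\R$. The function $\psi$ is even and convex, with $\psi(0)=0$. Since $\eta(x)/x^2$ is decreasing, with $\eta(-1)=1$ and $\eta(1)>\frac13$, we have
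$$
\psi\le\eta\le3\psi\ \text{ on $[-1,\infty)$}\quad\text{and}\quad\psi(cx)\le c^2\psi(x)\ \text{ for $c\ge1$.}
$$
For each matching, part (1), relation~\eqref{eq:match} and Lemma~\ref{lem:local} give
$$
\E\tr\psi(V^*KV)\le\E\tr\eta(V^*KV)=H(V^*ZV)\le49\,\Loc(Z).
$$
Inequality~\eqref{eq:diag} used no symmetry, so $\E\tr\psi(\diag K)\le H(\diag Z)\le\Loc(Z)$. The quantity $\tr\psi$ is unchanged by transposition and by isometric embedding. It does not increase when we compress a matrix, take its diagonal, or replace the diagonal entries with their average. Each map in Lemma~\ref{lem:recon} therefore satisfies $\E\tr\psi(M_k(K))\le49\,\Loc(Z)$. By convexity,
$$
H(Z)=\E\tr\eta(K)\le3\cdot20^2\,\E\tr\psi(K/20)\le3\cdot20^2\cdot49\,\Loc(Z).
$$
This completes the proof. \qed

\section{Subgaussian Concentration}\label{sec:tail}

In this section we assume~\eqref{eq:lsi}. We first bound the trace moment generating function of a bounded Hermitian matrix, and then we pass to rectangular matrices.

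\subsection{A Herbst Argument with Offsets}\label{sec:herbst}

Under the full symmetry of~\cite{CT14}, the matrix $\E\e^{\theta Y}$ is a multiple of the identity. Under ours it need not be. To compensate, we control a family of shifted exponentials at once.

\begin{prop}[Trace Mgf Bound]\label{prop:mgf}
Let $Y$ be a bounded admissible Hermitian matrix with mean zero. Assume that $Y$ is sign symmetric, or that $Y$ is exchangeable with constant row sums and $d\ge4$. Then
$$
\E\ntr\e^{\theta Y}\le\big\Vert\E\e^{CA\theta^2\Gamma(Y)}\big\Vert^2\quad\text{for all $\theta\in\R$.}
$$
In particular, if $\Gamma(Y)\psdle v\Id$, then $\Prob{\lambda_{\max}(Y)\ge t}\le d\cdot\e^{-t^2/(CAv)}$ for $t\ge0$.
\end{prop}

\begin{proof}
Let $\mathscr B$ be the set of Hermitian matrices $B$ that commute with the relevant group, signs or permutations, and satisfy $\tr\e^B=1$. Define
$$
\Psi(\theta):=\sup_{B\in\mathscr B}\log\E\tr\e^{B+\theta Y}\quad\text{and}\quad\Lambda(s):=\sup_{B\in\mathscr B}\log\E\tr\e^{B+s\Gamma(Y)} .
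$$
The function $\Lambda$ is convex, nonnegative on $[0,\infty)$, and zero at the origin. The Golden--Thompson inequality gives
\begin{equation}\label{eq:gt}
\Lambda(s)\le\log\big\Vert\E\e^{s\Gamma(Y)}\big\Vert\quad\text{and}\quad\Psi(\theta)\le\log\big\Vert\E\e^{\theta Y}\big\Vert=O(\theta^2)\ \text{ as $\theta\to0$.}
\end{equation}

Fix $B\in\mathscr B$ and $\theta$. Put $M:=\E\tr\e^{B+\theta Y}$, $Z:=\e^{B+\theta Y}/M$, and $\bar Z:=\E Z$. The matrix $Z$ inherits the symmetry of $Y$. In the exchangeable case it also has constant row sums, because $B$ is a combination of $\Id$ and $uu^*$. In both cases $\log\bar Z\in\mathscr B$. Since $\E\tr Z=1$, the Gibbs variational principle shows that
\begin{equation}\label{eq:gibbs}
\E\tr(ZG)\le H(Z)+\log\E\tr\e^{\log\bar Z+G}
\end{equation}
for every bounded random Hermitian matrix $G$.

Theorem~\ref{thm:transfer} and~\eqref{eq:mvt} yield $H(Z)\le\kappa\theta^2\E\tr[Z\,\Gamma(Y)]$, where $\kappa=CA$. Take $G=2\kappa\theta^2\Gamma(Y)$ in~\eqref{eq:gibbs} to obtain $2H(Z)\le H(Z)+\Lambda(2\kappa\theta^2)$. That is,
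$$
H(Z)\le\Lambda(2\kappa\theta^2).
$$
On the other hand, direct expansion gives $H(Z)=\theta\E\tr(ZY)-\log M-D(\bar Z\Vert\e^B)$. Drop the relative entropy, and take $G=\theta Y/2$ in~\eqref{eq:gibbs}:
$$
\log M\le\theta\E\tr(ZY)-H(Z)\le2\Psi(\theta/2)+H(Z).
$$
The supremum over $B$ gives the recursion $\Psi(\theta)\le2\Psi(\theta/2)+\Lambda(2\kappa\theta^2)$. After $k$ steps, convexity of $\Lambda$ yields
$$
\Psi(\theta)\le2^k\Psi(2^{-k}\theta)+\sum\nolimits_{j<k}2^j\Lambda(4^{-j}\cdot2\kappa\theta^2)\le2^k\Psi(2^{-k}\theta)+2\Lambda(2\kappa\theta^2).
$$
Let $k\to\infty$, use~\eqref{eq:gt}, and select $B=-(\log d)\Id$. The tail bound follows from Markov's inequality and $\e^{\theta\lambda_{\max}(Y)}\le\tr\e^{\theta Y}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Suppose first that $FF^*$ is sign symmetric, or that it is exchangeable with $u^*F=0$ and $d\ge4$. Fix $t\ge4\sqrt{Av}$, and define
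$$
G:=FF^*(t^2\Id+FF^*)^{-1}.
$$
This is the upper-left block of $\phi(\mathscr D(F))$, with $\phi$ as in Lemma~\ref{lem:chain}. That lemma and~\eqref{eq:compress} give $\Gamma(G)\psdle(v/t^2)\Id$. By~\eqref{eq:poincare},
$$
\E G\psdle t^{-2}\E FF^*\psdle2Avt^{-2}\,\Id\psdle\tfrac18\Id .
$$
The event $\norm F\ge t$ implies $\lambda_{\max}(G)\ge\frac12$, and hence $\lambda_{\max}(G-\E G)\ge\frac38$. The matrix $G-\E G$ satisfies the hypotheses of Proposition~\ref{prop:mgf}, so
\begin{equation}\label{eq:tail0}
\Prob{\norm F\ge t}\le d\cdot\e^{-t^2/(CAv)}\quad\text{for $t\ge4\sqrt{Av}$.}
\end{equation}

Now let $FF^*$ be exchangeable with $d\ge4$, and note that $\norm F\le\norm{QF}+\norm{u^*F}$. Both $QF$ and $u^*F$ have mean zero and variance proxy $v$. The first falls under the case just treated. So does the second, because a $1\times1$ Gram matrix is sign symmetric. Apply~\eqref{eq:tail0} to each at level $t/2$. When $d\le3$, apply it instead to each row of $F$ at level $t/3$.

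We have proved the theorem for $t\ge12\sqrt{Av}$. For smaller $t$, the asserted bound exceeds one once $C$ is large. Integrating the tail gives the bound on the expectation. \qed

\subsection{Proof of Corollary~\ref{cor:bdd}}

Let $q(x,\cdot)$ be the sum over $i$ of the kernels that redraw the $i$th coordinate. By Jensen's inequality, $H(f\mid X_{-i})$ is at most the conditional covariance of $f$ and $\log f$. The expectations of these covariances sum to $\Dir(f,\log f)$, so~\eqref{eq:lsi} holds. Since $\Gamma(Y)\psdle\frac12V\Id$, we may apply Theorem~\ref{thm:tail} to $F=Y-\E Y$. \qed

\section{Removing the Dimensional Factor}\label{sec:free}

In this section we assume~\eqref{eq:lsi} in the gradient setting, and we prove Theorem~\ref{thm:free}. We no longer integrate over the shift $s$. Instead, we choose one covariance matrix that greatly amplifies the outlying eigenvalues.

\subsection{The Amplification Lemma}

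Call a random Hermitian matrix $Y$ on a space of dimension $N$ \emph{balanced} if there is a fixed isometry $V$ with $r\ge N/2$ columns $w_1,\dots,w_r$ such that, for each bounded Borel function $g$, the matrix $\E g(Y)$ is a multiple of the identity and $V^*g(Y)V$ is sign symmetric.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'\le2$. For $t\in\R$, $z>0$ and $\delta\in(0,1]$, define
\begin{equation}\label{eq:g}
h(\lambda):=1-(1-\delta)\,\chi\Big(\frac{\lambda-t}{z}\Big)\quad\text{and}\quad g(\lambda):=h(\lambda)^{-2}-1 .
\end{equation}
The function $g$ is nondecreasing. It vanishes on $(-\infty,t]$ and equals $\delta^{-2}-1$ on $[t+z,\infty)$.

\begin{lemma}[Amplification]\label{lem:amp}
Let $Y$ be balanced with variance proxy $v$, and assume that $z^2\ge512Av$. Set
$$
a:=\E\ntr g(Y),\qquad b:=\max\nolimits_p\E\ip{w_p}{g(Y)w_p}^2,\qquad n(t):=\E\ntr\mathbf 1_{(t,\infty)}(Y).
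$$
Then $a\le2b+9\,n(t)$.
\end{lemma}

The essential feature is that neither the hypothesis nor the constants depend on $\delta$.

\begin{proof}
Let $B:=\Id+g(Y)=h(Y)^{-2}$ and $\Sigma:=V^*BV$. We estimate $\Info(\Sigma)$ from both sides.

\emph{Lower bound.} Write $\Sigma_{pp}=1+y_p$, where $y_p=\ip{w_p}{g(Y)w_p}$ has mean $a$. The Schur complements~\eqref{eq:schur} satisfy $1\le\tau_p\le1+y_p$, so
$$
1-\frac{\tau_p}{1+y_p}=\frac{y_p}{1+y_p}-\frac{\tau_p-1}{1+y_p}\ge\frac{y_p}{1+y_p}-\log\tau_p .
$$
We have $\E[y_p/(1+y_p)]\ge\max\{0,a-b\}$. Interlacing gives $\sum_p\log\tau_p=\log\det\Sigma\le\tr\log B$. In addition, $\log(1+g)\le g/8+2\cdot\mathbf 1_{(t,\infty)}$. Lemma~\ref{lem:sign} now shows that
\begin{equation}\label{eq:amp-lower}
\frac2N\Info(\Sigma)\ge\frac{a-b}2-\frac a8-2\,n(t).
\end{equation}

\emph{Upper bound.} By~\eqref{eq:lsi} and~\eqref{eq:fisher},
$$
\Info(\Sigma)\le A\E\sum\nolimits_j\tr\big[(\Sigma^{-1}\partial_j\Sigma)^2\big]\le A\E\sum\nolimits_j\tr\big[(B^{-1}\partial_jB)^2\big].
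$$
The second step holds because $\Sigma^{-1/2}(\partial_j\Sigma)\Sigma^{-1/2}$ is the compression of $B^{-1/2}(\partial_jB)B^{-1/2}$ by the isometry $B^{1/2}V\Sigma^{-1/2}$. Work in an eigenbasis of $Y$, with eigenvalues $\lambda_k$, and put $h_k=h(\lambda_k)$. The Dalecki\u{\i}--Kre\u{\i}n formula gives
$$
\tr\big[(B^{-1}\partial_jB)^2\big]=\sum_{k,l}|(\partial_jY)_{kl}|^2\Big(\frac{h_k-h_l}{\lambda_k-\lambda_l}\Big)^2\Big(\frac1{h_k}+\frac1{h_l}\Big)^2,
$$
where the quotient is read as a derivative when $\lambda_k=\lambda_l$. The quotient is at most $2/z$ in absolute value, and it vanishes when both eigenvalues are at most $t$. Let $\tilde g:=g+\mathbf 1_{(t,\infty)}$, which equals $h^{-2}$ on $(t,\infty)$. The coefficient of $|(\partial_jY)_{kl}|^2$ is then at most $16z^{-2}(\tilde g(\lambda_k)+\tilde g(\lambda_l))$. Summing over $j,k,l$, we obtain
\begin{equation}\label{eq:amp-upper}
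\frac2N\Info(\Sigma)\le\frac{64A}{z^2}\E\ntr\big[\tilde g(Y)\,\Gamma(Y)\big]\le\frac{a+n(t)}8 .
\end{equation}
Combine~\eqref{eq:amp-lower} and~\eqref{eq:amp-upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}(1)}

We may assume that $\E Y=0$. Write $\sigma:=\sqrt{Av}$. Use the function $g$ from~\eqref{eq:g} with $t=0$, $z=46\sigma$, and $\delta^{-2}=d+1$. As $s$ increases, $\ntr g(Y-s\Id)$ moves continuously and monotonically from $d$ to $0$. We can therefore define a random threshold
$$
S:=\min\big\{s\in\R:\ntr g(Y-s\Id)\le\tfrac1{12}\big\},
$$
and $\tilde Y:=Y-S\Id$ satisfies $\ntr g(\tilde Y)=\frac1{12}$ identically. A single eigenvalue of $\tilde Y$ at or above $z$ would contribute $1$ to this normalized trace. Hence
\begin{equation}\label{eq:threshold}
S\le\lambda_{\max}(Y)\le S+z .
\end{equation}

The threshold depends only on the spectrum of $Y$. By Weyl's inequality, it is a $1$-Lipschitz function of $Y$ in the spectral norm. Every unit directional derivative of $Y$ has norm at most $\sqrt v$, so $\Gamma(S)\le v$ and $\Gamma(\tilde Y)\psdle4v\Id$. The matrix $\tilde Y$ is orthogonally invariant, so it is balanced with $V=\Id$.

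For a positive-semidefinite matrix $P$ and a uniformly random real unit vector $\omega$,
$$
\E(\omega^{\mathsf T}P\omega)^2=\frac{(\tr P)^2+2\tr[(\operatorname{Re}P)^2]}{d(d+2)}\le3(\ntr P)^2 .
$$
Thus Lemma~\ref{lem:amp} applies to $\tilde Y$ with $a=\frac1{12}$ and $b\le3a^2$; note that $z^2\ge512A\cdot4v$. It gives
$$
\E\ntr\mathbf 1_{(0,\infty)}(Y-S\Id)\ge\frac{a-6a^2}9=\frac1{216}.
$$
By~\eqref{eq:poincare} and Chebyshev's inequality, the left-hand side is at most $\Prob{S\le30\sigma}+\frac1{450}$. It follows that $\Prob{S\le30\sigma}\ge\frac1{432}$. Since $\Var S\le2\sigma^2$, a second use of Chebyshev's inequality shows that $\E S\le60\sigma$, and so $\E\max\{S,0\}\le62\sigma$. In view of~\eqref{eq:threshold}, the positive part of $\lambda_{\max}(Y)$ has mean at most $C\sigma$. The same reasoning applies to $-Y$. \qed

\subsection{Proof of Theorem~\ref{thm:free}(2)}

Again assume that $\E Y=0$, and write $\sigma:=\sqrt{Av}$.

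\subsubsection{Reduction to a Balanced Matrix}

If $Y$ is sign symmetric and invariant under a transitive group, then $Y$ is balanced with $V=\Id$. If $Y$ is exchangeable, then $\norm Y\le\norm{QYQ}+2|Yu|$, and $\E|Yu|\le\sqrt2\,\sigma$ by~\eqref{eq:poincare}. This settles $d=1$. For $d\ge2$, the compression of $Y$ to $u^\perp$ has the same proxies $v$ and $v_*$. It is balanced, because the permutations act irreducibly on $u^\perp$ and a matching supplies $\lfloor d/2\rfloor\ge(d-1)/2$ columns, as in Section~\ref{sec:match}. From now on, we assume that $Y$ is balanced.

\subsubsection{Concentration of the Diagonal Entries}

Let $w$ be a fixed unit vector, let $y:=\ip w{g(Y)w}$, and let $P:=\mathbf 1_{(t,\infty)}(Y)$. Write $g'(\lambda)=\int k(s)\e^{\iu s\lambda}\dd s$. The function $g'$ is supported on an interval of length $z$, and $|g''|\le C\delta^{-4}z^{-2}$. By Cauchy--Schwarz and Plancherel, $\norm k_1\le C\delta^{-4}/z$. The Dalecki\u{\i}--Kre\u{\i}n formula takes the form
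$$
\partial_j[g(Y)]=\int k(s)\int_0^1\e^{\iu rsY}(\partial_jY)\,\e^{\iu(1-r)sY}\dd r\dd s .
$$
By Minkowski's inequality, $g(Y)$ has weak variance proxy $\norm k_1^2v_*$. Since $g$ vanishes on $(-\infty,t]$, we also have $(\Id-P)\,\partial_j[g(Y)]\,(\Id-P)=0$. Therefore,
$$
\partial_jy=\ip{Pw}{\partial_j[g(Y)]\,w}+\ip{(\Id-P)w}{\partial_j[g(Y)]\,Pw},
$$
and $\Gamma(y)\le4\norm k_1^2v_*|Pw|^2$. Balance gives $\E|Pw|^2=n(t)$. By the Poincar\'e inequality,
\begin{equation}\label{eq:vary}
\Var y\le\frac{CAv_*}{\delta^8z^2}\,n(t).
\end{equation}

\subsubsection{Decay of the Eigenvalue Count}

Set $\delta_0:=\frac1{10}(v_*/v)^{1/8}$ and $z:=z_0\sigma$. Choose the universal constant $z_0\ge23$ so large that the right-hand side of~\eqref{eq:vary} is at most $n(t)/2$ for all $\delta\in[\delta_0,1]$. Then $b\le a^2+n(t)/2$, and Lemma~\ref{lem:amp} gives
$$
a(1-2a)\le10\,n(t)\quad\text{for all $\delta\in[\delta_0,1]$.}
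$$
Suppose that $t\ge13\sigma$. By~\eqref{eq:poincare}, $n(t)\le2/169<1/80$. The last display then excludes the value $a=\frac14$. The number $a$ depends continuously on $\delta$, and it vanishes at $\delta=1$. Hence $a<\frac14$ on the whole interval, and so $a\le20\,n(t)$. At $\delta=\delta_0$, we also have $a\ge(\delta_0^{-2}-1)\,n(t+z)$. Consequently,
$$
n(t+z)\le\varrho\cdot n(t)\quad\text{for $t\ge13\sigma$,}\qquad\text{where }\varrho:=\tfrac14(v_*/v)^{1/4}.
$$
Iterating this inequality, we find that
$$
\Prob{\lambda_{\max}(Y)>(13+jz_0)\,\sigma}\le d\cdot\varrho^{\,j}\quad\text{for $j=0,1,2,\dots$.}
$$
The same estimate holds for $-Y$. Sum the minimum of these bounds and $1$ over $j$, and use $\log(1/\varrho)\ge\frac14\log(2v/v_*)$. This completes the proof of Theorem~\ref{thm:free}. \qed

\end{document}
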